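\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\spr}{\operatorname{sp}}

\title{Hausdorff Dimension of Dirichlet Improvable Matrices in Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hausdorff dimension of the set of $\varepsilon$-Dirichlet improvable $m\times n$ matrices over $\Fq((x^{-1}))$, for all $\varepsilon$, $m$, $n$ and $q$. It is given by the first positive pole of the inverse of an explicit finite Toeplitz matrix of rational functions. In particular, it is the base $q$ logarithm of an algebraic integer. This solves the function field case of a problem of Aranov and Kim, for arbitrary systems of linear forms.
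\end{abstract}
\maketitle

\section{Introduction}
Dirichlet's Theorem gives approximate integer solutions to every system of $m$ real linear forms in $n$ variables, at every scale. An $m\times n$ matrix $\theta$ is called \textit{$\varepsilon$-Dirichlet improvable} if, for every large enough $T$, the inequalities
\begin{equation}\label{eq:DI}
\|\theta\mathbf b-\mathbf p\|<\varepsilon T^{-1/m}\qquad\text{and}\qquad 0<\|\mathbf b\|<T^{1/n}
\end{equation}
have a solution in integer vectors $\mathbf p,\mathbf b$, where $\|\cdot\|$ is the supremum norm. It is called \textit{singular} if this holds for all $\varepsilon>0$.

For $(m,n)\ne(1,1)$, the real singular matrices have Hausdorff dimension $mn-\frac{mn}{m+n}$. This is due to Cheung \cite{C} and Cheung and Chevallier \cite{CC} for vectors. For matrices, the upper bound is due to Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}, and the lower bound to Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. The dimension for a fixed $\varepsilon$ is a finer quantity, since it is sensitive to multiplicative constants. Estimates for small $\varepsilon$ were given in \cite{CC} and, more recently, by Yang and Zhu \cite{YZ}.

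Our subject is the same question over function fields. Let $\cR=\Fq[x]$, $\cK=\Fq(x)$ and $\tK=\Fq((x^{-1}))$, with $|f|=q^{\deg f}$. We write $\DI_{m,n}(\varepsilon)$ for the set of $\theta\in M_{m,n}(\tK)$ such that \eqref{eq:DI} has a solution $(\mathbf p,\mathbf b)\in\cR^m\times\cR^n$ for every large enough $T$. Bang, Kim and Lim \cite{BKL} extended the upper bound of \cite{KKLM} to this setting. For vectors, Aranov and Kim proved the following, with explicit constants.

\begin{theorem}\cite{AK}
Let $m\ge2$. The singular vectors in $\tK^m$ have Hausdorff dimension $\frac{m^2}{m+1}$, and there are $C_1,C_2>0$ such that, for small $\varepsilon$,
\[
\frac{m^2}{m+1}+C_1\varepsilon^m\le\dim_H\DI_{m,1}(\varepsilon)\le\frac{m^2}{m+1}+C_2\varepsilon^{m/2}.
\]
\end{theorem}

They point out \cite[Remark 1.3]{AK} that finding the dimension for arbitrary $\varepsilon$, or even bounding it reasonably, is open over both $\mathbb R$ and $\tK$. We solve this problem over $\tK$, for all $m$ and $n$.

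Throughout the paper, $d=m+n$ and
\[
A=\{a\in\Z^d:\gcd(m,n)\text{ divides }a_1+\dots+a_d\}/\Z(1,\dots,1),\qquad
\omega=(\underbrace{1,\dots,1}_{m},\underbrace{0,\dots,0}_{n})\in A.
\]
The vectors $\beta\in\Z^d$ with coordinate sum zero embed in $A$. For such vectors, define integers $\kappa(\beta)\geq 0$ by expanding
\begin{equation}\label{eq:kappa}
\prod_{1\le i<j\le d}\frac{1-y_i/y_j}{1-q\,y_i/y_j}=\sum_\beta\kappa(\beta)\,y_1^{\beta_1}\cdots y_d^{\beta_d}
\end{equation}
in powers of the $y_i/y_j$ with $i<j$. Put $\kappa=0$ on the rest of $A$. For an integer $c\ge0$, let
\[
\Delta_c=\Big\{a\in A:\sum_{i=1}^d\big(a_i-\min_ja_j\big)\le c\Big\},\qquad
\mathsf T_c(z)=\Big(\sum_{t\ge0}\kappa(a-b+t\omega)\,z^t\Big)_{a,b\in\Delta_c}.
\]
Thus $\mathsf T_c(z)$ is a finite matrix whose entries depend only on $a-b$. We denote packing dimension by $\dim_P$.

\begin{theorem}\label{thm:main}
Let $(m,n)\neq(1,1)$, $0<\varepsilon\le1$ and $c=\lfloor m\log_q(1/\varepsilon)\rfloor$. Then
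\begin{enumerate}
\item $\mathsf T_c(z)$ is an invertible matrix over $\mathbb Q(z)$;
\item the matrix $\mathsf T_c(z)^{-1}$ has a smallest positive pole $z_c$, and
\[
\dim_H\DI_{m,n}(\varepsilon)=\dim_P\DI_{m,n}(\varepsilon)=\frac{mn}{2}-\log_qz_c.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Under the same assumptions,
\begin{enumerate}
\item $q^{\dim_H\DI_{m,n}(\varepsilon)}$ is an algebraic integer;
\item $\dim_H\DI_{m,n}(\varepsilon)=\dim_H\DI_{n,m}(\varepsilon^{m/n})$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:main}\leavevmode
\begin{enumerate}
\item The excluded cases are classical. Every matrix is $\varepsilon$-Dirichlet improvable when $\varepsilon>1$, and $\DI_{1,1}(\varepsilon)=\cK$ when $\varepsilon\le1$.
\item Two examples are computed in \S\ref{sec:examples}. For $q^{-1/2}<\varepsilon\le1$,
\[
\dim_H\DI_{2,1}(\varepsilon)=1+\tfrac13\log_q(q^2+q-1).
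\]
For $q^{-1}<\varepsilon\le1$, we have $\dim_H\DI_{2,2}(\varepsilon)=2+\frac12\log_q\xi$, where $\xi$ is the larger root of
\begin{equation}\label{eq:22}
\xi^2-(q^3+2q^2-q)\xi+2q^4+q^3-2q^2-q+1=0.
\end{equation}
\item The method does not give a formula over $\mathbb R$, and we do not treat weighted approximation.
\end{enumerate}
\end{remark}

We now describe the proof. A matrix lies in $\DI_{m,n}(\varepsilon)$ exactly when the associated diagonal orbit eventually avoids a certain compact open set of lattices. The orbit is coded by a Markov chain on $A$, in which this set becomes $\Delta_c$. The paths to be counted live in the infinite complement of $\Delta_c$, so there is no evident finite transfer matrix.

The main step is a change of basis. The flow simply translates closed horospheres. We show that the horospheres indexed by $\Delta_c$ give a basis for the measures on $\Delta_c$. Pairing them with functions that count flags turns the Green function of the chain on $\Delta_c$ into $\mathsf T_c$, and the renewal equation then gives the upper bound. For the lower bound, long excursions must be joined without meeting $\Delta_c$. Some excursions are forced to return to $\Delta_c$, and we show that for $d\ge3$ they can be deflected at bounded cost.

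Several ingredients have precedents. A Markov model for simultaneous approximation of power series was introduced by Vielhaber and Canales \cite{VC}. The folds in \S\ref{sec:chain} are discrete versions of the moves in parametric geometry of numbers \cite{RW,DFSU}. The flag count in \S\ref{sec:flags} is the standard constant term computation for Eisenstein series \cite{Ha}. That Eisenstein series from the Borel subgroup suffice at small level over $\Fq(x)$ is familiar in the theory of automorphic forms; see \cite{Pr}. Approximating a countable chain by loops goes back to Gurevich \cite{Gu}.

\vspace{.3cm}
Section \ref{sec:pre} collects the facts about lattices and flags that we need. The Markov chain is constructed in \S\ref{sec:chain}, and its Green function is computed in \S\ref{sec:horo}. The upper and lower bounds are proved in \S\ref{sec:upper} and \S\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}
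\subsection{Geometry of numbers}
Let $\cO=\Fq[[x^{-1}]]$, $\fp=x^{-1}\cO$ and $\Gamma=\GL_d(\cR)$. Let $N$ and $N^-$ be the upper and lower unitriangular subgroups of $\GL_d$, let $D$ be the diagonal subgroup, and put $B^-=DN^-$. Let $\cI$ be the group of matrices in $\GL_d(\cO)$ that are upper triangular modulo $\fp$. It has the Iwahori factorizations
\[
\cI=N^-(\fp)D(\cO)N(\cO)=N(\cO)D(\cO)N^-(\fp),
\]
under which Haar measure is the product measure. We write
\[
x^a=\operatorname{diag}(x^{a_1},\dots,x^{a_d}),\qquad g=x^\omega,\qquad u_\theta=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix}.
\]

\begin{lemma}\label{lem:states}
Every lattice in $\tK^d$ belongs to $\cI x^a\cR^d$ for a unique $a\in\Z^d$. Its successive minima are the numbers $q^{a_i}$ in increasing order, and its covolume is $q^{a_1+\dots+a_d}$.
\end{lemma}
\begin{proof}
Every lattice has an orthogonal basis realizing its successive minima \cite{Mah,RW}. Hence it lies in $\GL_d(\cO)x^a\cR^d$ for a unique nondecreasing $a$. The stabilizer of $x^a\cR^d$ in $\GL_d(\cO)$ reduces modulo $\fp$ onto the parabolic subgroup of $\GL_d(\Fq)$ whose $(i,j)$ entries vanish when $a_i>a_j$. By the Bruhat decomposition, the $\cI$-orbits in $\GL_d(\cO)x^a\cR^d$ correspond bijectively to the rearrangements of $a$.
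\end{proof}

Let $X$ be the space of lattices whose covolume is an integer power of $q^{\gcd(m,n)}$, taken modulo multiplication by $x^\Z$. Lemma \ref{lem:states} assigns to each $\Lambda\in X$ a \textit{state} $s(\Lambda)\in A$. The fibres $X_a=s^{-1}(a)$ are the $\cI$-orbits. Since $\Gamma$ is a lattice in $\GL_d(\tK)/x^\Z$, the space $X$ carries a finite measure $\pi$ invariant under $\cI$ and $g$, and $\pi(X_a)>0$ for all $a$. If $\lambda_1$ denotes the first minimum, then
\begin{equation}\label{eq:hole}
s(\Lambda)\in\Delta_c\iff\lambda_1(\Lambda)^d\ge q^{-c}\operatorname{covol}(\Lambda).
\end{equation}
For $\theta\in M_{m,n}(\tK)$ and $t\geq 0$, put $s_t(\theta)=s(g^tu_\theta\cR^d)$. We need Dani's correspondence with no loss in the constants.

\begin{lemma}\label{lem:dani}
Let $0<\varepsilon\le 1$ and $c=\lfloor m\log_q(1/\varepsilon)\rfloor$. Then $\theta\in\DI_{m,n}(\varepsilon)$ if and only if $s_t(\theta)\notin\Delta_c$ for all large $t$.
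\end{lemma}
\begin{proof}
The lattice $\Lambda_t=g^tu_\theta\cR^d$ consists of the vectors $(x^t(\theta\mathbf b-\mathbf p),\mathbf b)$ and has covolume $q^{mt}$.

Suppose that $s_t(\theta)\in\Delta_c$. Write $\lambda_1(\Lambda_t)=q^k$, so that $mt-dk\le c$. For $T=q^{nk}$ we have $\varepsilon T^{-1/m}\le q^{-(c+nk)/m}\le q^{k-t}$. Hence \eqref{eq:DI} has no solution, and $T\to\infty$ as $t\to\infty$.

Conversely, suppose that \eqref{eq:DI} has no solution for some $T>1$. Put
\[
k=\lceil n^{-1}\log_qT\rceil,\qquad j=\lfloor\log_q(T^{1/m}/\varepsilon)\rfloor\ge0,\qquad t=j+k.
\]
No nonzero $(\mathbf p,\mathbf b)$ satisfies both $\|\mathbf b\|<q^k$ and $\|\theta\mathbf b-\mathbf p\|<q^{-j}$. Thus $\lambda_1(\Lambda_t)\ge q^k$. The integer $mt-dk=mj-nk$ is at most $m\log_q(1/\varepsilon)$, so $s_t(\theta)\in\Delta_c$. Finally, $t\to\infty$ as $T\to\infty$.
\end{proof}

\subsection{Counting rational flags}\label{sec:flags}
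Put $\rho(a)=\frac12\sum_{i<j}(a_i-a_j)$. This is well defined on $A$, with $\rho(\mathbf e_i-\mathbf e_j)=j-i$ and $\rho(\omega)=mn/2$.

For $r\in N(\cK)$, let $D_j(r)\in\cR$ be the least common denominator of the coordinates of the exterior product of the last $d-j$ columns of $r$. Set
\[
\beta(r)=\sum_{j=1}^{d-1}\deg D_j(r)\,(\mathbf e_j-\mathbf e_{j+1}).
\]
Since $\cR$ is principal, $\Gamma/B^-(\cR)=\GL_d(\cK)/B^-(\cK)$. So the cosets $\gamma B^-(\cR)$ contained in the big cell $NB^-$ correspond bijectively to the elements $r\in N(\cK)$, through
\begin{equation}\label{eq:gauss}
\gamma=r\operatorname{diag}(\tau_1,\dots,\tau_d)\,v,\qquad v\in N^-(\cK).
\end{equation}
The exterior product of the last $d-j$ columns of $\gamma$ is primitive. Therefore $\tau_{j+1}\cdots\tau_d\in\Fq^*D_j(r)$, which gives $(\deg\tau_i)_i=-\beta(r)$.

\begin{lemma}\label{lem:flags}
For $\beta\in A$, the number of $r\in N(\cR)\backslash N(\cK)$ with $\beta(r)=\beta$ is $q^{\rho(\beta)}\kappa(\beta)$.
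\end{lemma}
\begin{proof}
For a monic prime $\varpi\in\cR$, define $\beta_\varpi$ on $N(\cK_\varpi)$ in the same way as $\beta$, with the $\varpi$-adic valuation of the denominator in place of its degree. The Gindikin--Karpelevich formula \cite[Theorem 3.1]{Cas} states that
\[
\sum_{r\in N(\cR_\varpi)\backslash N(\cK_\varpi)}y^{\beta_\varpi(r)}=\prod_{i<j}\frac{1-|\varpi|^{j-i-1}y_i/y_j}{1-|\varpi|^{j-i}y_i/y_j}.
\]
By strong approximation, $N(\cR)\backslash N(\cK)$ is the restricted product of these local quotients, and $\beta=\sum_\varpi\deg(\varpi)\beta_\varpi$. Using $\prod_\varpi(1-w^{\deg\varpi})=1-qw$, we obtain
\[
\sum_{r\in N(\cR)\backslash N(\cK)}y^{\beta(r)}=\prod_{i<j}\frac{1-q^{j-i}y_i/y_j}{1-q^{j-i+1}y_i/y_j}.
\]
Comparing with \eqref{eq:kappa} proves the lemma.
\end{proof}

\section{The Markov chain}\label{sec:chain}
For $a,b\in A$, define
\[
P(a,b)=q^{-mn}\,\#\{\delta\in M_{m,n}(\Fq):s(gu_\delta x^a\cR^d)=b\}.
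\]
A \textit{path} of length $t$ is a sequence of states $a_0,\dots,a_t$ whose \textit{probability} $\prod_jP(a_j,a_{j+1})$ is positive.

\begin{lemma}\label{lem:markov}\leavevmode
\begin{enumerate}
\item If $\Lambda$ is distributed according to an $N(\cO)$-invariant probability measure on $X$, then $(s(g^t\Lambda))_{t\ge0}$ is a Markov chain with transition matrix $P$.
\item The functions $s_0,\dots,s_t$ are constant on every closed ball of radius $q^{-t}$ in $M_{m,n}(\tK)$. If $s_t=a$ on such a ball, then $s_{t+1}=b$ on exactly $q^{mn}P(a,b)$ of its sub-balls of radius $q^{-t-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\Lambda$ and let $k$ be uniformly distributed in $\cI$. The law of $(s(g^tk\Lambda))_{t\ge0}$ depends only on $a=s(\Lambda)$; call it $\Pi_a$. We can write $k=k'u_\delta$, where $k'\in\cI$ is block lower triangular and $\delta$ is uniform in $M_{m,n}(\cO)$. Since $g^tk'g^{-t}\in\cI$ for $t\ge0$, the law is still $\Pi_a$ if $k$ is replaced by $u_\delta$, or by a uniform element of $N(\cO)$.

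We have $g^tu_{\theta+x^{-t}\delta}=u_\delta g^tu_\theta$, and $s(gu_\delta\Lambda)$ depends only on $\delta$ modulo $\fp$. This gives (2), and shows that the state at time $1$ under $\Pi_a$ has law $P(a,\cdot)$.

For an $N(\cO)$-invariant probability measure $\nu$, it follows that the sequence of states has law $\sum_a\nu(X_a)\Pi_a$. Apply this to the image under $g$ of the uniform measure on $X_a$, which is invariant under $g\cI g^{-1}\supset N(\cO)$. We find that the shift of $\Pi_a$ is $\sum_bP(a,b)\Pi_b$. Now (1) follows by induction.
\end{proof}

The same argument applies to $g^{-1}$ and $N^-(\fp)$. Its transition matrix is
\[
P^-(a,b)=q^{-mn}\,\#\{\delta\in M_{m,n}(\Fq):s(g^{-1}u_{\delta/x}^{\top}x^a\cR^d)=b\}.
\]
Computing $\pi(X_a\cap g^{-1}X_b)$ in two ways gives
\begin{equation}\label{eq:reverse}
\pi(X_a)P(a,b)=\pi(X_b)P^-(b,a).
\end{equation}
In particular, $P$ has a finite stationary measure of full support, so every state is recurrent.

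Call $a$ \textit{falling} if $a_i\le a_j$ whenever $i\le m<j$. A \textit{fold} of $a$ is the exchange of two coordinates $a_i>a_j$ with $i\le m<j$.

\begin{lemma}\label{lem:moves}
The matrix $P$ has the following properties.
\begin{enumerate}
\item Its nonzero entries are at least $q^{-mn}$.
\item If $P(a,b)>0$, then $a$ and $b$ have representatives whose increasing rearrangements differ by at most $2$ in each coordinate.
\item If $a'$ is obtained from $a$ by zero or more folds on disjoint pairs, then $P(a,a'+\omega)>0$.
\item If $a$ is falling, then $P(a,a+\omega)=1$.
\end{enumerate}
The matrix $\widetilde P(a,b)=P^-(\omega-a,\omega-b)$ has the same four properties.
\end{lemma}
\begin{proof}
Property (1) is clear for both matrices. Applying $g$ multiplies each successive minimum by $1$ or $q$, and adding $\omega$ raises each term of an increasing rearrangement by $0$ or $1$. This gives (2) for both matrices.

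For (3), let $\delta$ have entry $1$ at each folded pair and $0$ elsewhere. In the coordinate plane of such a pair $(i,j)$, the lattice $u_\delta x^a\cR^d$ is spanned by $x^{a_i}\mathbf e_i$ and $x^{a_j}(\mathbf e_i+\mathbf e_j)$. As $a_i>a_j$, we may replace the first vector by $x^{a_i}\mathbf e_j$. Applying $g$ gives the basis $x^{a_j+1}(\mathbf e_i+x^{-1}\mathbf e_j)$, $x^{a_i}\mathbf e_j$. So the new state is $a'+\omega$. Moreover, $-a$ is obtained from $-a'$ by folding the same pairs. Hence $P(-a',\omega-a)>0$, and \eqref{eq:reverse} gives $\widetilde P(a,a'+\omega)>0$.

For (4), if $a$ is falling then $x^{-a}u_\delta x^a\in\Gamma$ for every $\delta\in M_{m,n}(\Fq)$. Also, $b=\omega-a$ satisfies $b_i>b_j$ for $i\le m<j$. Thus $x^{-b}u^\top_{\delta/x}x^b\in\Gamma$, and $P^-(b,b-\omega)=1$.
\end{proof}

\section{Closed horospheres and Toeplitz matrices}\label{sec:horo}
For $a\in A$, let $\mu_a$ be the law of $x^av\cR^d$, where $v$ is uniform in the compact space $N(\tK)/N(\cR)$. This is an $N(\tK)$-invariant probability measure on $X$, and
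\begin{equation}\label{eq:shift}
g_*\mu_a=\mu_{a+\omega}.
\end{equation}
For $b\in A$, let $\chi_b$ be the indicator function of
\[
x^\Z\,\cI x^bN^-(\tK)=x^\Z N(\cO)D(\cO)x^bN^-(\tK),
\]
and define an $\cI$-invariant function on $X$ by
\[
\varphi_b(h\cR^d)=\sum_{\gamma\in\Gamma/B^-(\cR)}\chi_b(h\gamma).
\]
The sum is finite, since its nonzero terms correspond to distinct flags of primitive sublattices of $h\cR^d$ with prescribed covolumes.

\begin{lemma}\label{lem:pairing}
For all $a,b\in A$, we have
\[
\int\varphi_b\,d\mu_a=q^{d(d-1)/2}\,q^{-\rho(a)-\rho(b)}\,\kappa(a-b).
\]
\end{lemma}
\begin{proof}
Normalize Haar measure on $N(\tK)$ so that $N(\cR)$ has covolume $1$. Then $N(\cO)$ has measure $q^{d(d-1)/2}$. If $\chi_b(x^av\gamma)\ne0$ with $v\in N(\tK)$, then $\gamma$ lies in the big cell, on whose cosets $N(\cR)$ acts freely. Unfolding and using \eqref{eq:gauss}, we get
\[
\int\varphi_b\,d\mu_a=\sum_{r\in N(\cR)\backslash N(\cK)}\int_{N(\tK)}\chi_b\big(x^av\,x^{-\beta(r)}\big)\,dv.
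\]
The integrand is $1$ exactly when $\beta(r)=a-b$ in $A$ and $v\in x^{-a}N(\cO)x^a$. This subgroup has measure $q^{d(d-1)/2-2\rho(a)}$. Lemma \ref{lem:flags} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:green}
There are constant invertible matrices $S_1,S_2$ such that
\[
\Big(\sum_{t\ge0}P^t(a,b)\,w^t\Big)_{a,b\in\Delta_c}=S_1\,\mathsf T_c(q^{-mn/2}w)\,S_2.
\]
\end{proposition}
\begin{proof}
A lattice with an upper or lower triangular basis matrix of diagonal $x^a$ has first minimum at least $q^{\min_i a_i}$ and covolume $q^{\sum a_i}$. By \eqref{eq:hole}, for $a,b\in\Delta_c$ both $\mu_a$ and $\varphi_b$ are therefore supported on $\bigcup_{e\in\Delta_c}X_e$.

Define square matrices indexed by $\Delta_c$ by $M(a,e)=\mu_a(X_e)$ and $\Phi(e,b)=\varphi_b|_{X_e}$. Let $U_t$ be the submatrix of $P^t$ indexed by $\Delta_c$. The statement about supports, Lemma \ref{lem:markov}(1), \eqref{eq:shift} and Lemma \ref{lem:pairing} give
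\[
(MU_t\Phi)(a,b)=\int\varphi_b\,d\mu_{a+t\omega}=q^{d(d-1)/2}q^{-\rho(a)-\rho(b)}\,q^{-tmn/2}\,\kappa(a-b+t\omega).
\]
We have $\kappa(0)=1$, and $\kappa(\beta)=0$ if $\beta\ne0$ and $\rho(\beta)\le0$. So for $t=0$, the right side is triangular with nonzero diagonal when $\Delta_c$ is ordered by $\rho$. As $U_0$ is the identity, $M$ and $\Phi$ are invertible. Multiply by $w^t$ and sum over $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We have just seen that $\det\mathsf T_c(0)=1$. On expanding the numerator in \eqref{eq:kappa}, each entry of $\mathsf T_c(z)$ becomes a finite integer combination of sums $\sum q^{\sum k_{ij}}z^t$. Each sum runs over the nonnegative integers $t$ and $(k_{ij})_{i<j}$ for which
\[
\sum_{i<j}k_{ij}(\mathbf e_i-\mathbf e_j)-t\omega-\beta
\]
has all its coordinates equal, where $\beta\in\Z^d$ is fixed.

The generating function of the nonnegative integer solutions of an integer linear system is rational. Its denominator is a product of factors $1-Y^v$, with $v$ a nonzero nonnegative solution of the homogeneous system \cite{St}. Applying $\rho$ shows that every such $v$ has $t>0$. We may therefore substitute $q$ for the variables attached to the $k_{ij}$, and the result lies in $\mathbb Q(z)$.
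\end{proof}

\section{Upper bound}\label{sec:upper}
Fix $\varepsilon$ and $c$ as in Theorem \ref{thm:main}. For $a,b\in\Delta_c$ and $t\geq1$, let $F_t(a,b)$ be the probability that the chain started at $a$ first returns to $\Delta_c$ at time $t$, in state $b$. Put
\[
F(w)=\sum_{t\ge1}F_tw^t,\qquad f_t=\sum_{a,b\in\Delta_c}F_t(a,b),\qquad\eta=\limsup_{t\to\infty}f_t^{1/t}\leq 1.
\]
By recurrence, $\sum_{j>t}f_j$ is the probability of avoiding $\Delta_c$ at the times $1,\dots,t$, summed over starting states in $\Delta_c$. This is at least $q^{-mnt}$, as one sees by following $0,\omega,2\omega,\dots$ from its last point in $\Delta_c$. Thus $\eta\ge q^{-mn}$.

\begin{lemma}\label{lem:eta}
The smallest positive pole of $\mathsf T_c(z)^{-1}$ is $z_c=q^{-mn/2}\eta^{-1}$.
\end{lemma}
\begin{proof}
Cutting a path at its visits to $\Delta_c$ shows that the left side of Proposition \ref{prop:green} is $(I-F(w))^{-1}$. Hence
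\[
I-F(w)=S_2^{-1}\,\mathsf T_c(q^{-mn/2}w)^{-1}S_1^{-1}.
\]
So $F$ is rational. Its coefficients are nonnegative, and by Pringsheim's theorem its radius of convergence $\eta^{-1}$ is its smallest positive pole.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\dim_P\DI_{m,n}(\varepsilon)\le mn+\log_q\eta$.
\end{proposition}
\begin{proof}
The set is invariant under translation by $M_{m,n}(\cR)$. We may thus restrict to $\theta\in M_{m,n}(\cO)$, where $s_0(\theta)=0\in\Delta_c$. By Lemma \ref{lem:dani}, it is then the union over $j\ge0$ of the sets $Y_j$ of those $\theta$ whose last visit to $\Delta_c$ is at time $j$.

Let $\eta'>\eta$. The probability of avoiding $\Delta_c$ for $t$ steps after a visit is $O(\eta'^t)$. By Lemma \ref{lem:markov}(2), $Y_j$ is covered by $O(q^{mn(j+t)}\eta'^t)$ balls of radius $q^{-j-t}$. So each $Y_j$ has upper box dimension at most $mn+\log_q\eta$.
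\end{proof}

\section{Lower bound}\label{sec:lower}
In this section we use the assumption $d\ge3$. For $e\notin\Delta_c$, let $p_t(e)$ be the total probability of the paths of length $t$ from $e$ to $e$ that avoid $\Delta_c$. Put
\[
\eta_*=\sup\{p_t(e)^{1/t}:e\notin\Delta_c,\ t\ge1\}.
\]
Such loops can be concatenated freely, so the task is to prove that $\eta\le\eta_*$. We measure the size of a state by its \textit{spread} $\spr(a)=\max_ia_i-\min_ia_i$. Only finitely many states have spread below a given bound.

\subsection{Connecting paths}
Let $\Delta\subset A$ be finite. Call $a$ \textit{escaping} if $a+t\omega\notin\Delta$ for all $t\ge0$, and \textit{incoming} if $a-t\omega\notin\Delta$ for all $t\ge0$.

\begin{lemma}\label{lem:connect}
If $a$ is escaping and $b$ is incoming, there is a path of positive length from $a$ to $b$ that avoids $\Delta$.
\end{lemma}
\begin{proof}
We only use the steps in Lemma \ref{lem:moves}(3). Write the state at time $t$ as $v+t\omega$ with $v\in\Z^d$. Then $v$ changes only at folds. A fold of the pair $(i,j)$ at time $t$ replaces $v$ by $v-k(\mathbf e_i-\mathbf e_j)$, where
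\begin{equation}\label{eq:fold}
k=v_i-v_j+t>0.
\end{equation}
We call $k$ the size of the fold.

We begin with a model path, starting from $v=0$. For $0\le l<mn$, fold the pair
\[
\big(1+(l\bmod m),\ m+1+(l\bmod n)\big)\qquad\text{at time}\qquad t_l=\lfloor l/m\rfloor+\lfloor l/n\rfloor+1.
\]
Folds sharing a coordinate occur at strictly increasing times. Before fold $l$, its two coordinates of $v$ are $-\lfloor l/m\rfloor$ and $\lfloor l/n\rfloor$, so every fold has size $1$. The state at time $d$ is $(m,\dots,m)$, which is $0$ in $A$.

Let $\sigma(t)$ be the spread of $v+t\omega$ along this path, for real $t\in[0,d]$. Folds permute coordinates, so $\sigma$ is $1$-Lipschitz, and it is positive at the fold times. Let $\tau$ be its first positive zero. Then $\tau\ge2$ is an integer, and $v=-\tau\omega$ in $A$ at that time. Discard the folds after $\tau$. The remaining ones occur in $[1,\tau-1]$.

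Now fix $k\in\Z$ and a large integer $L$. Start from $v=a$ and fold the same pairs, giving fold $0$ size $L+k$ and all others size $L$. By \eqref{eq:fold}, the required times are $Lt_l+O(1)$, with a constant independent of $L$. Thus folds sharing a coordinate still occur at distinct times and in the same order, and we obtain a path.

Up to its first fold, this path avoids $\Delta$ because $a$ is escaping. From then until its last fold is completed, its spread at time $t$ is $L\sigma(t/L)+O(1)$, so it avoids $\Delta$ if $L$ is large. It then stands at
\[
a-k\alpha-M\omega,\qquad\text{where }\alpha=\mathbf e_1-\mathbf e_{m+1}\text{ and }M\ge L-O(1).
\]
By relabelling coordinates within the two blocks, we can do the same for any $\alpha=\mathbf e_i-\mathbf e_j$ with $i\le m<j$.

These vectors $\alpha$ generate $A/\Z\omega$. Each has infinite order there, because for $d\ge3$ it is not constant on both blocks. Hence we can pass from $a$ to $b$ in $A/\Z\omega$ by adding multiples of them, with every intermediate point outside the finite image of $\Delta$. Indeed, take any such route, add a large multiple of one $\alpha$ at the start, and subtract it at the end.

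Every state above an intermediate point is escaping, so the construction applies to each step in turn. In the last step take $L$ so large that we arrive at $b-M'\omega$ with $M'\ge0$. As $b$ is incoming, $M'$ steps without folds complete the path.
\end{proof}

Taking $\Delta=\emptyset$ shows that the chain is irreducible. From now on $\Delta=\Delta_c$. Taking $a=b$ with $a+\Z\omega$ disjoint from $\Delta_c$ shows that $\eta_*>0$.

\subsection{Deflecting excursions}
Choose an integer $C\ge4$ such that $\spr\le C-4$ on $\Delta_c\cup(\omega-\Delta_c)$. Let $\mathcal B=\{a\in A:\spr(a)\le7C\}$. An \textit{excursion} is a path of positive length whose endpoints lie in $\mathcal B$ and whose other states do not.

\begin{proposition}\label{prop:exc}
The total probability of the excursions of length $t$ is $O(t^2\eta_*^t)$.
\end{proposition}
\begin{proof}
Let $t$ be large. Consider a path $a_0,\dots,a_t$ avoiding $\Delta_c$, with both endpoints of spread at most $9C$ and with $\spr(a_t)\ge6C$. We first show how to make its last state escaping, if it is not so already.

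Suppose that $a_t=f-k\omega$ with $f\in\Delta_c$ and $k\ge0$. Then $5C\le k\le10C$. Let $r$ be the largest index such that $a_r\ne a_t-(t-r)\omega$. It exists because $t$ is large and both endpoints have bounded spread. Then
\[
a_{r+1}=f-L\omega,\qquad L=k+t-r-1\ge5C.
\]
By Lemma \ref{lem:moves}(2), $a_r$ has a representative with $m$ \textit{low} coordinates in $[0,C]$ and $n$ \textit{high} coordinates in $[L,L+C]$. By Lemma \ref{lem:moves}(4) and the choice of $r$, it is not falling. So the first block contains at least one high coordinate, and the second block contains equally many low ones. Match these in pairs, and set one pair aside.

Replace the part of the path after $a_r$ as follows. Take $3C$ steps, folding all the other pairs in the first step and making no further folds. During these steps the reserved coordinates differ by at least $L-C$, so we avoid $\Delta_c$. Then take one step that folds the reserved pair. The resulting state $e$ has coordinates
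\begin{align*}
\text{first block:}&\quad\text{one in }[1,C+1],\quad m-1\text{ in }[3C+1,4C+1];\\
\text{second block:}&\quad\text{one in }[L+3C,L+4C],\quad n-1\text{ in }[L,L+C].
\end{align*}
Since $d\ge3$, two coordinates in one block differ by at least $2C$. Hence $e+\Z\omega$ is disjoint from $\Delta_c$. Moreover, $e+j\omega$ is falling for $0\le j<L-4C$. So the chain continues with probability $1$ to $e+(L-4C)\omega$, which is escaping and has spread at most $8C$. We end the new path there.

The new path starts at $a_0$, avoids $\Delta_c$, and has length $t+k-C$. Its probability is at least $q^{-mn(3C+1)}$ times that of the old path. The old path is determined by the new one together with $r$ and $a_t$, so the operation is $O(t)$-to-one.

Only Lemma \ref{lem:moves} was used, so the operation is also available for $\widetilde P$ and $\omega-\Delta_c$. We may apply it to the reversed path $\omega-a_t,\dots,\omega-a_0$. This makes the first state of the original path incoming, and preserves its last state. By \eqref{eq:reverse}, the probabilities of a path and of its reversal are comparable when the endpoints lie in a fixed finite set.

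By Lemma \ref{lem:moves}(2), the endpoints of an excursion of length $t\ge2$ have spread at least $7C-3\ge6C+1$. So the excursion avoids $\Delta_c$, and both operations apply in succession. They produce a path of length $t+O(1)$ that avoids $\Delta_c$ and runs from an incoming state $a$ to an escaping state $b$, both of spread at most $9C$. The map is $O(t^2)$-to-one, and it reduces probabilities by at most a constant factor.

For each of the finitely many pairs $(a,b)$, append a fixed path from $b$ to $a$ given by Lemma \ref{lem:connect}. The result is a loop at $a$ avoiding $\Delta_c$, and the proposition follows from $p_j(a)\le\eta_*^j$.
\end{proof}

\subsection{Lower bound calculations}
\begin{proposition}\label{prop:lower}
We have $\dim_H\DI_{m,n}(\varepsilon)\ge mn+\log_q\eta$.
\end{proposition}
\begin{proof}
Let $0<w<\eta_*^{-1}$, and weight each path by its probability times $w^{\text{length}}$. By Proposition \ref{prop:exc}, the total weight $E$ of all excursions is finite. The loops at any one state that avoid $\Delta_c$, including the empty loop, have total weight at most $(1-w\eta_*)^{-1}$.

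Decompose a first return path to $\Delta_c$ as follows. Follow it until its next visit to $\mathcal B$, at a state $e$. If $e\in\Delta_c$, stop. Otherwise follow it until its last visit to $e$, and repeat. The states $e$ so obtained are distinct. Therefore
\[
\sum_tf_tw^t\le\sum_{j=1}^{\#\mathcal B}\Big(\frac{E}{1-w\eta_*}\Big)^j<\infty.
\]
This proves that $\eta\le\eta_*$.

Now take $e$ and $t\geq 1$ with $p_t(e)>0$. By irreducibility, there is a ball of some radius $q^{-j}$ in $M_{m,n}(\cO)$ on which $s_j=e$. By Lemma \ref{lem:markov}(2), on exactly $q^{mnt}p_t(e)$ of its sub-balls of radius $q^{-j-t}$, the states $s_j,\dots,s_{j+t}$ form a loop at $e$ avoiding $\Delta_c$. Keep these sub-balls and repeat inside each of them.

The resulting Cantor set lies in $\DI_{m,n}(\varepsilon)$ by Lemma \ref{lem:dani}. It has constant branching number and contraction ratio $q^{-t}$ in an ultrametric space. By the mass distribution principle, its Hausdorff dimension is $mn+t^{-1}\log_qp_t(e)$. Taking the supremum over $e$ and $t$ completes the proof.
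\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Propositions \ref{prop:upper} and \ref{prop:lower}, both dimensions equal $mn+\log_q\eta$. By Lemma \ref{lem:eta}, this is $mn/2-\log_qz_c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The entries of $F(q^{mn}w)$ are rational functions with integer Taylor coefficients. By Fatou's lemma on such series, their reduced denominators can be taken in $\Z[w]$ with constant term $1$. So the reciprocals of their poles are algebraic integers. One of these reciprocals is $q^{mn}\eta$, which proves (1).

The map $\beta\mapsto-(\beta_d,\dots,\beta_1)$ preserves $\kappa$, and it takes the class $\omega$ for $(m,n)$ to the one for $(n,m)$. Reversing the coordinates preserves $\Delta_c$. Hence the matrices $\mathsf T_c$ for $(m,n)$ and $(n,m)$ are transposes of each other, up to a permutation of $\Delta_c$. This proves (2).
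\end{proof}

\subsection{Two examples}\label{sec:examples}
In both cases of Remark \ref{rem:main}(2) we have $\Delta_c=\{0\}$, so $z_c$ is the smallest positive zero of a single series. Put $u=1/q$. The coefficients of $(1-y)/(1-qy)$ are $h_0=1$ and $h_k=(1-u)q^k$ for $k\ge1$.

For $(m,n)=(2,1)$ and $k\ge1$,
\[
\kappa(3k\omega)=\sum_{i=0}^kh_ih_{k-i}h_{k+i}=(1-u)(1-u^2)q^{3k}.
\]
It follows that $\mathsf T_c(z)=\big(1-(q^2+q-1)z^3\big)/(1-q^3z^3)$, which gives the first formula.

For $(m,n)=(2,2)$, expand the four factors of \eqref{eq:kappa} with $i\le2<j$ by the Hall--Littlewood Cauchy identity with parameter $u$ \cite[III, (4.4)]{Mac}. The partitions contributing to $\kappa(2k\omega)$ are $(k+r,k-r)$ with $0\le r\le k$. Each of the two remaining factors then contributes $1$ if $r=0$, and $h_r+(1-u)\sum_{i<r}h_i=(1-u^2)q^r$ if $r>0$. Thus, for $k\geq1$,
\begin{align*}
\kappa(2k\omega)&=q^{2k}\Big((1-u)(1-u^2)+(1-u^2)^2\Big((1-u)^2\sum_{r=1}^{k-1}q^{2r}+(1-u)q^{2k}\Big)\Big)\\
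&=(1-u)(1-u^2)\big((1-u^3)q^{4k}+uq^{2k}\big).
\end{align*}
Summing the two geometric series and putting $\xi=z^{-2}$ turns the equation $\mathsf T_c(z)=0$ into \eqref{eq:22}.

\end{document}
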